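\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\finis}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{On blow-up criteria without the velocity\\ for the Ideal MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a blow-up criterion for the Ideal MHD equations in $\R^d$ that involves the magnetic field alone. It holds for data of any size, provided that the field tends to a nonzero constant at infinity and has no bounded field line. In particular the velocity cannot become singular while the current stays H\"older continuous, however weak the field is. We also prove a criterion that involves the total pressure alone.
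\end{abstract}

\section{Introduction}

We consider the Ideal MHD equations in $\R^d$, $d\ge2$:
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&u_t+u\cdot\na u=-\na\pi+b\cdot\na b,\\
&b_t+u\cdot\na b=b\cdot\na u,\\
&\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $b$ is the magnetic field and $\pi$ is the total pressure. At infinity $u$ tends to zero and $b$ tends to a constant vector $B$. We write $\omega=\curl u$ for the vorticity and $j=\curl b$ for the current.

Caflisch, Klapper and Steele \cite{CKS} carried the Beale--Kato--Majda criterion \cite{BKM} over to \eqref{MHD}. Chen, Miao and Zhang \cite{CMZ} constructed local solutions in the Triebel--Lizorkin spaces $F^s_{p,q}$, $s>1+d/p$, and showed that they blow up at $T$ exactly when
\begin{equation}\label{old}
\int_0^T\|(\omega,j)(t)\|_{\dot F^0_{\infty,\infty}}\,dt=\infty ;
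\end{equation}
see also \cite{CCM,ZY}. Blow-up from smooth data is now known to occur in $\R^3$, both for the Euler equations \cite{Ope,Zhe} and, by the work of Dai and Yang \cite{DY}, for \eqref{MHD} with $u_0=0$. It remains to understand which of the unknowns must become singular.

With viscosity and resistivity the velocity alone decides \cite{HX,CMZ2}. For \eqref{MHD}, Cobb and Fanelli \cite{CF} proved that a solution can be continued if $\na^2u\in L^1_tL^\infty$, or if one of $\omega\pm j$ belongs to $L^1_tB^0_{\infty,1}$. Each of these conditions restricts the velocity. A condition on $b$ alone seems at first to be hopeless in three dimensions, because every Euler flow solves \eqref{MHD} with $b=0$.

The purpose of this paper is to show that such a criterion does hold as soon as the field lines escape to infinity. The reason is that the flow $Y(t)$ of the Els\"asser field $u-b$ conjugates the field-line flows $\Phi_t^\sigma$ of $b(t)$ at different times:
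\begin{equation}\label{conjintro}
Y(t)=\Phi_t^{-\sigma}\circ Y(t)\circ\Phi_{t_0}^{\sigma}.
\end{equation}
Thus $b$ transfers information on $\na Y$ from one point of a field line to another, at the cost of a factor $\exp(C|\sigma|\,\|\na b\|_\infty)$. We prove a local estimate which turns a mildly growing bound on $\na Y$ into a uniform one. This removes the loss after each short step along the line. To start the process we need a region where the solution is regular. Since the velocity is not assumed bounded, even regularity near infinity has to be proved, and we obtain it from \eqref{conjintro} as well.

Fix $0<\gamma<1$. By a \emph{regular solution} on $[0,T)$ we mean a solution with
\[
(u,h)\in C([0,T);L^2\cap C^{1,\gamma}),\qquad h=b-B,\qquad
\pi=(-\Delta)^{-1}\pa_i\pa_k(u_iu_k-h_ih_k).
\]
This covers the solutions in $H^s$, $s>1+d/2$, and in $F^s_{p,q}\cap L^2$, $s>1+d/p$, for small $\gamma$. We say that the solution \emph{blows up at $T$} if
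\begin{equation}\label{blow}
\int_0^T\|(\na u,\na b)(t)\|_\infty\,dt=\infty .
\end{equation}
If this integral is finite, the $H^s$ and $F^s_{p,q}$ norms stay bounded and the solution continues past $T$. For $B=0$ this is contained in \cite{CMZ}. A constant $B$ only adds to the transport operators a term that commutes with the dyadic blocks.

Let $X(t,a)$ be the particle trajectory starting from $a$. A \emph{field line} is a complete integral curve of the magnetic field at a fixed time. A zero of the field is a bounded field line. We denote by $\|\cdot\|_\gamma$ the norm of $C^\gamma(\R^d)$. Our result is the following.

\begin{Theorem}\label{main}
Let $(u,b)$ be a regular solution of \eqref{MHD} on $[0,T)$, $T<\infty$.

{\bf (i) Magnetic Criterion.} Let $B\ne0$, and assume that for some $\ell>0$
\begin{equation}\label{H}
\int_0^T e^{\ell\|\na b(t)\|_\infty}\,
\log\Big(e+\sup_{0\le\tau\le t}\|\na b(\tau)\|_{\gamma}\Big)\,dt<\infty .
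\end{equation}
Then
\begin{equation}\label{locconc}
\int_0^T\sup_{a\in\mathcal C}|\na u(t,X(t,a))|\,dt<\infty
\end{equation}
for every compact set $\mathcal C$ that meets no bounded field line of $b_0$. If $b_0$ has no bounded field line, the solution does not blow up at $T$.

{\bf (ii) Pressure Criterion.} Let $B$ and $b_0$ be arbitrary. If the solution blows up at $T$, then
\begin{equation}\label{press}
\int_0^T(T-t)\,\|\na^2\pi(t)\|_\infty\,dt=\infty .
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor}
Suppose that $B\neq0$, that $b_0$ has no bounded field line, and that the solution blows up at $T$. Then the following hold as $t\nearrow T$.
\begin{itemize}
\item[(a)] The quotient $\|j(t)\|_\gamma/|\log(T-t)|$ is unbounded.
\item[(b)] Either $\|j(t)\|_{\dot F^0_{\infty,\infty}}$ is unbounded, or $(T-t)^k\|j(t)\|_\gamma$ is unbounded for every $k$.
\item[(c)] Either $\|\na b(t)\|_\infty/|\log(T-t)|$ is unbounded, or $(T-t)^\theta\log(e+\|j(t)\|_\gamma)$ is unbounded for every $\theta\in(0,1)$.
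\end{itemize}
\end{Corollary}

\begin{Remark}
There is no bounded field line if $b_0\cdot B>0$ everywhere. In particular one may take any $u_0$ and $b_0\equiv B$, with $|B|$ as small as one likes. Then the velocity cannot develop a singularity under a magnetic field that stays smooth. In contrast with the global theory of Alfv\'en waves \cite{BSS}, nothing is assumed small compared with $B$.
\end{Remark}

\begin{Remark}
Some hypothesis on the field lines is needed. Besides the case $b=0$, let $u$ be a singular axisymmetric Euler flow with swirl \cite{Axi}, and let $b=(-x_2,x_1,0)$. Then $b\cdot\na u=u\cdot\na b$ and $b\cdot\na b$ is a gradient. So $(u,b)$ solves \eqref{MHD} with constant current, and all field lines are bounded. These examples are not in the class $B\neq0$.
\end{Remark}

\begin{Remark}
Part (i) falls short of a criterion in terms of $\|j\|_\infty$ only. We do not know whether the logarithm can be removed from \eqref{H}, or whether the exponential is necessary. For this reason Theorem \ref{main} complements \eqref{old} and does not contain it. Part (ii) is much more elementary than part (i). It is the analogue for \eqref{MHD} of a criterion of Chae and Constantin \cite{CC}, whose result is sharper when $b=0$.
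\end{Remark}

Several ingredients are classical. The identities of Lemma \ref{lag} are forms of Cauchy's formulas and of the Lagrangian description of MHD \cite{New}. The weighted interior norms of the Appendix come from Schauder theory \cite{GT}. A H\"older exponent that decreases in time was used by Bahouri and Chemin \cite{BC}, and local continuation criteria for the Euler equations are due to Chae and Wolf \cite{CW}.

\medskip\noindent{\bf Notation:} We set $(\na v)_{ik}=\pa_kv_i$ and $\curl v=\na v-(\na v)^T$. Matrices carry the operator norm, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. The open ball of center $a$ and radius $r$ is $D(a,r)$. The letter $C$ denotes constants that depend only on $d$ and $\gamma$.

\section{Preliminaries}

For an open set $U$ and $0<\al<1$ we put
\[
[f]_{\al,U}=\sup_{\substack{x,y\in U\\ 0<|x-y|\le1}}\frac{|f(x)-f(y)|}{|x-y|^\al},
\qquad \|f\|_{\al,U}=\sup_U|f|+[f]_{\al,U},
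\]
and we omit $U$ when $U=\R^d$. This norm is submultiplicative and nondecreasing in $\al$. Moreover $|f(x)-f(y)|\le2\|f\|_{\al,U}|x-y|^\al$ for all $x,y\in U$. Hence, if $\Psi:U\to V$ is $L$-Lipschitz with $L\ge1$,
\begin{equation}\label{comp}
\|f\circ\Psi\|_{\al,U}\le3L^\al\|f\|_{\al,V}.
\end{equation}

\begin{Lemma}\label{flow}
Let $\Phi^\sigma$ be the flow of a vector field $v$. Let $U$ be convex, and suppose that $\Phi^{\sigma'}(U)\subset V$ for all $\sigma'$ between $0$ and $\sigma$. If $\mu=\sup_V|\na v|$, then $|\na\Phi^\sigma|\le e^{|\sigma|\mu}$ on $U$, and
\[
\|\na\Phi^\sigma\|_{\al,U}\le\big(1+2|\sigma|\,\|\na v\|_{\al,V}\big)e^{2|\sigma|\mu}.
\]
\end{Lemma}

\noindent{\it Proof.} Take $\sigma\ge0$. The first bound follows from $\pa_\sigma\na\Phi^\sigma=(\na v\circ\Phi^\sigma)\na\Phi^\sigma$. For $a,a'\in U$, the function $g(\sigma)=|\na\Phi^\sigma(a)-\na\Phi^\sigma(a')|$ satisfies $g(0)=0$ and
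\[
g'\le\mu g+2\|\na v\|_{\al,V}\,e^{2\sigma\mu}|a-a'|^\al .
\]
Gronwall's inequality gives the second bound. \finis

We need the interior Schauder estimate with its dependence on the exponent.

\begin{Lemma}\label{sch}
Let $0<\al\le\frac12$ and $0<r\le\frac12$. Write $D=D(x,r)$ and $D'=D(x,r/2)$. If $v\in C^{1,\al}(\overline D)$ is divergence free, then
\[
r^{-\al}\sup_{D'}|\na v|+[\na v]_{\al,D'}
\le\frac C\al\Big([\curl v]_{\al,D}+r^{-1-\al-d/2}\|v\|_{L^2(D)}\Big).
\]
\end{Lemma}

\noindent{\it Proof.} By scaling we take $r=\frac12$. Put $w=\curl v$ and $Q=[w]_{\al,D}+\|v\|_{L^2(D)}$. Testing $w$ against a bump function shows that $\sup_D|w|\le CQ$. Let $\chi\in C_c^\infty(D)$ equal one on $D(x,3r/4)$, and set $\tilde v_i=\pa_k\Gamma*(\chi w_{ik})$, where $\Gamma$ is the fundamental solution of $\Delta$. Then $\|\tilde v\|_\infty\le CQ$, and the Littlewood--Paley blocks satisfy
\[
\|\Delta_n\na\tilde v\|_\infty\le C2^{-n\al}\|\chi w\|_\al\le C2^{-n\al}Q,\qquad n\ge0 .
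\]
We have $\sum_{n\ge0}2^{-n\al}\le C/\al$ and $\sum_{n\ge0}2^{-n\al}\min(1,2^n|y|)\le C|y|^\al/\al$. Therefore $\|\na\tilde v\|_\al\le CQ/\al$. Since $\Delta v_i=\pa_kw_{ik}$, the difference $v-\tilde v$ is harmonic in $D(x,3r/4)$. Its $L^2$ norm there is at most $CQ$, so its $C^2$ norm on $D'$ is at most $CQ$. \finis

Now let $(u,b)$ be a regular solution. We have $\pi\in C([0,T);L^2)$ and $\Delta\pi\in C([0,T);C^\gamma)$, so $\pi\in C([0,T);C^{2,\gamma})$. In particular $u$ and $b$ are $C^1$ in $(t,x)$. The energy
\[
E^2=\|u(t)\|_2^2+\|h(t)\|_2^2
\]
is conserved, because the energy flux is integrable. The fields $z^\pm=u\pm b$ satisfy
\begin{equation}\label{els}
\pa_tz^\pm+z^\mp\cdot\na z^\pm=-\na\pi .
\end{equation}
Their flows are volume-preserving $C^{1,\gamma}$ diffeomorphisms of $\R^d$. Let $\Phi_t^\sigma$, $\sigma\in\R$, be the flow of the autonomous field $b(t,\cdot)$.

\begin{Lemma}\label{lag}
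Let $Y(t)$ be the flow of $z^-$ with $Y(t_0)=\mathrm{id}$, and let $F=\na Y$. Put $A=\na u\circ Y$ and $M=\na b\circ Y$. Then
\begin{align}
Y(t)\circ\Phi_{t_0}^\sigma&=\Phi_t^\sigma\circ Y(t),\label{conj}\\
(\na z^+\circ Y)F&=\na z^+(t_0)-\int_{t_0}^t(\na^2\pi\circ Y)F\,d\tau,\label{grad}\\
F^T\big((\omega+j)\circ Y\big)F&=(\omega+j)(t_0)+2\int_{t_0}^tF^T(A^TM-M^TA)F\,d\tau .\label{cauchy}
\end{align}
Moreover, the flows $Y^\pm$ of $z^\pm$ that start at time $0$ are given by
\begin{equation}\label{Ypm}
Y^\pm(t)=X(t)\circ\Phi_0^{\pm t}.
\end{equation}
\end{Lemma}

\noindent{\it Proof.} The induction equation can be written $b_t+z^-\cdot\na b=b\cdot\na z^-$. So $b\circ Y$ and $Fb(t_0)$ solve the same linear ODE, and they coincide. This gives \eqref{conj}. In the same way $b\circ X=(\na X)b_0$, and \eqref{Ypm} follows by differentiating its right side in $t$.

By \eqref{els}, $z^+\circ Y=z^+(t_0)-\int_{t_0}^t\na\pi\circ Y\,d\tau$. Differentiation in the label gives \eqref{grad}. Denote the left side of \eqref{grad} by $P$. Then $P=(A+M)F$ and $F_t=(A-M)F$, while $F^TP_t$ is symmetric. Hence
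\[
\pa_t(F^TP-P^TF)=F_t^TP-P^TF_t=2F^T(A^TM-M^TA)F,
\]
which is \eqref{cauchy}. \finis

Note that the right side of \eqref{cauchy} is linear in $\na u$.

\section{The proof of Theorem 1.1}

We prove part (i) in five steps. After a rotation, $B=\beta e_d$ with $\beta>0$.

\medskip
{\bf Step 1.} A decreasing H\"older exponent.

Set
\[
m(t)=\|\na b(t)\|_\infty,\qquad
N(t)=\log\Big(e+\sup_{0\le\tau\le t}\|\na b(\tau)\|_\gamma\Big),\qquad
\al(t)=\frac{\gamma}{2N(t)} .
\]
The function $\al$ is continuous and nonincreasing, and $\al\le\gamma/2$. We use the inequality $[f]_{\theta\gamma}\le(2\|f\|_\infty)^{1-\theta}[f]_\gamma^\theta$ with $\theta=1/(2N(t))$. It gives
\begin{equation}\label{balpha}
\|\na b(t)\|_{\al(t)}\le5(1+m(t)).
\end{equation}
Let $\kappa=2+d/2$ and $c=5+\kappa(d-1)$ be the exponents of Proposition \ref{local}, and define
\[
\sigma_0=\min\Big(1,\frac{\ell}{4c}\Big),\qquad \lambda(t)=(1+m(t))\,e^{2\sigma_0m(t)} .
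\]
Then $\lambda^c$ is bounded by a constant multiple of $e^{\ell m}$. So \eqref{H} yields
\begin{equation}\label{int}
\int_0^T\lambda(t)^cN(t)\,dt<\infty .
\end{equation}
By Lemma \ref{flow} and \eqref{balpha},
\begin{equation}\label{Phit}
\|\na\Phi_t^\sigma\|_{\al(t)}\le11\lambda(t)\qquad\text{for }|\sigma|\le\sigma_0 .
\end{equation}

Below, $t_0<T$ is a time to be chosen in Step 3, $Y$ and $F$ are as in Lemma \ref{lag}, and $\Phi^\sigma=\Phi^\sigma_{t_0}$.

\medskip
{\bf Step 2.} Transfer along a short piece of a field line.

Let $|\sigma|\le\sigma_0$ and $t\ge t_0$. Let $U$ be convex with $\Phi^\sigma(U)\subset V$. Suppose that
\[
\|F(t)\|_{\al(t),V}\le L,\qquad \|\na\Phi^\sigma\|_{\gamma/2,U}\le L',\qquad L,L'\ge1 .
\]
We claim that
\begin{equation}\label{transfer}
\|F(t)\|_{\al(t),U}\le100(LL')^2\lambda(t).
\end{equation}
Indeed, \eqref{conj} gives
\[
F(t)=\big(\na\Phi_t^{-\sigma}\circ Y(t)\circ\Phi^\sigma\big)\,\big(F(t)\circ\Phi^\sigma\big)\,\na\Phi^\sigma .
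\]
On $U$ the map $\Phi^\sigma$ is $L'$-Lipschitz and $Y(t)\circ\Phi^\sigma$ is $LL'$-Lipschitz. By \eqref{comp} and \eqref{Phit}, the three factors have norms at most $33(LL')^{1/2}\lambda(t)$, $3L(L')^{1/2}$ and $L'$. This proves \eqref{transfer}.

\medskip
{\bf Step 3.} Regularity near infinity.

We show that for suitable $t_0$ and $R$,
\begin{equation}\label{far}
\|F(t)\|_{\al(t),\{a_d>R\}}\le2,\qquad \|F(t)\|_{\al(t),\{a_d<-R\}}\le2,\qquad t_0\le t<T.
\end{equation}

We first choose $t_0$. Put $\rho=\min(1,\beta\sigma_0/2)$ and $C_0=100\cdot12^2+5$. With the constant $C$ of Proposition \ref{local}, let
\[
I_0=C_0^c\int_{t_0}^T\lambda^cN\,dt,\qquad
\varepsilon=C\rho^{-\kappa}(2+E)(e^{CI_0}-1).
\]
By \eqref{int} we can fix $t_0$ so close to $T$ that $5\varepsilon/\rho\le\frac12$.

Next we choose $R$. The functions $u(t_0)$ and $h(t_0)$ belong to $L^2\cap C^{1,\gamma}$. By the Arzel\`a--Ascoli theorem, their $C^{1,\gamma/2}$ norms on $D(x,2)$ tend to zero as $|x|\to\infty$. So there is $R>1$ such that, on $W=\{|a_d|>R-1\}$,
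\begin{equation}\label{small}
\sup_W|b(t_0)-B|\le\frac\beta2,\qquad
\|\na u(t_0)\|_{\gamma/2,W}+\|\na b(t_0)\|_{\gamma/2,W}\le\frac12 .
\end{equation}

Let $\mathcal H=\{a_d>R\}$, and assume that $\|F(t)\|_{\al(t),\mathcal H}\le2$ on some interval $[t_0,t_1)$. Take $a\in\mathcal H$ and $U=D(a,\rho)$. By \eqref{small}, the last coordinate increases at a rate of at least $\beta/2$ along the field lines issuing from $U$. These lines therefore stay in $W$ for $\sigma\ge0$, and $\Phi^{\sigma_0}(U)\subset\mathcal H$. Lemma \ref{flow} gives $\|\na\Phi^{\sigma_0}\|_{\gamma/2,U}\le2e\le6$. From \eqref{transfer} and \eqref{balpha} we get
\[
\|F(t)\|_{\al(t),U}+\|\na b(t)\|_{\al(t)}\le C_0\lambda(t),\qquad t_0\le t<t_1 .
\]
Also $\|(\omega+j)(t_0)\|_{\gamma/2,U}\le1$. Proposition \ref{local}, with $\Lambda=C_0\lambda$, now yields
\[
\|F(t)-\Id\|_{\al(t),D(a,\rho/2)}\le\varepsilon\qquad\text{for all }a\in\mathcal H,\ t_0\le t<t_1 .
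\]
For pairs of points at distance at least $\rho/2$ we use the bound on the supremum. We conclude that $\|F(t)-\Id\|_{\al(t),\mathcal H}\le5\varepsilon/\rho$. Thus the assumed bound improves to $\|F(t)\|_{\al(t),\mathcal H}\le\frac32$.

To close the argument, observe that $F(t_0)=\Id$ and that for $t'<t$
\[
\|F(t)\|_{\al(t),\mathcal H}\le\|F(t')\|_{\al(t'),\mathcal H}+\|F(t)-F(t')\|_\gamma .
\]
The map $t\mapsto F(t)$ is locally Lipschitz from $[t_0,T)$ into $C^\gamma$. So the assumed bound holds for $t_1$ near $t_0$, and it extends beyond any $t_1<T$. This proves the first inequality in \eqref{far}. The second is proved in the same way with $\Phi^{-\sigma_0}$.

\medskip
{\bf Step 4.} Propagation of regularity.

We call a set $S\subset\R^d$ \emph{controlled} if there are $r\in(0,1]$ and $L\ge1$ such that
\[
\|F(t)\|_{\al(t),D(a,r)}\le L\qquad\text{for all }a\in S,\ t_0\le t<T .
\]
By \eqref{far}, the set $S_0=\{|a_d|\ge R+1\}$ is controlled.

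Let $S$ be controlled. We claim that $S'=\bigcup_{|\sigma|\le\sigma_0}\Phi^\sigma(S)$ is controlled too. Given $a\in S'$, choose $|\sigma|\le\sigma_0$ with $\Phi^\sigma(a)\in S$, and put $r'=re^{-m(t_0)}$. Then $\Phi^\sigma$ maps $D(a,r')$ into $D(\Phi^\sigma(a),r)$. By Lemma \ref{flow}, $\|\na\Phi^\sigma\|_{\gamma/2}$ is bounded uniformly for $|\sigma|\le\sigma_0$. Hence \eqref{transfer} and \eqref{balpha} give
\[
\|F(t)\|_{\al(t),D(a,r')}+\|\na b(t)\|_{\al(t)}\le L_1\lambda(t),
\]
with $L_1$ independent of $a$ and $t$. In view of \eqref{int}, Proposition \ref{local} bounds $\|F(t)\|_{\al(t),D(a,r'/2)}$ uniformly in $a$ and $t$. This proves the claim.

By induction, the set
\[
S_\Sigma=\bigcup_{|\sigma|\le\Sigma}\Phi^\sigma(S_0)
\]
is controlled for every $\Sigma<\infty$. We apply Proposition \ref{local} once more, with $\Lambda=L+5\lambda$, and use \eqref{localA}. It follows that
\begin{equation}\label{Sigma}
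\sup_{a\in S_\Sigma}|\na u(t,Y(t,a))|\le L_\Sigma\,\lambda(t)^cN(t),\qquad t_0\le t<T,
\end{equation}
for some constant $L_\Sigma$. The right side is integrable.

\medskip
{\bf Step 5.} Escape of the field lines.

Choose $R_1$ such that $|b(t_0,x)-B|\le\beta/2$ for $|x|\ge R_1$. Put $\Sigma_0=4(R+1)/\beta$ and $R_2=R_1+2\beta\Sigma_0$. If $|a|>R_2$, the curve $\Phi^\sigma(a)$ stays in $\{|x|\ge R_1\}$ for $0\le\sigma\le\Sigma_0$. Its last coordinate then increases by at least $2(R+1)$, so the curve meets $S_0$. Thus
\begin{equation}\label{outer}
\{|a|>R_2\}\subset S_{\Sigma_0}.
\end{equation}
Every unbounded field line of $b(t_0)$ meets the open set on the left. By continuity of the flow and compactness, any compact set of points that lie on unbounded field lines of $b(t_0)$ is contained in some $S_\Sigma$.

The diffeomorphism $Y^-(t_0)$ maps the field lines of $b_0$ onto those of $b(t_0)$, and it moves points by a bounded distance. So it maps unbounded lines to unbounded lines. By \eqref{Ypm},
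\[
X(t,a)=Y\big(t,Y^-(t_0,\Phi_0^t(a))\big),\qquad t\ge t_0 .
\]
If $\mathcal C$ is as in the theorem, the compact set $\{Y^-(t_0,\Phi_0^t(a)):a\in\mathcal C,\ 0\le t\le T\}$ is therefore contained in some $S_\Sigma$. Then \eqref{Sigma} proves \eqref{locconc}.

If $b_0$ has no bounded field line, the ball $\{|a|\le R_2\}$ is contained in some $S_\Sigma$. Together with \eqref{outer}, this gives $S_\Sigma=\R^d$ for large $\Sigma$. Hence $\na u\in L^1(0,T;L^\infty)$ by \eqref{Sigma}. By \eqref{H} the same is true of $\na b$, so \eqref{blow} fails. Part (i) is proved.

\medskip
{\bf Pressure Criterion.} Suppose that the integral in \eqref{press} is finite. Put
\[
P^\pm=(\na z^\pm\circ Y^\mp)\na Y^\mp,\qquad
g=\|P^+\|_\infty+\|P^-\|_\infty,\qquad
f=\|\na Y^+\|_\infty+\|\na Y^-\|_\infty .
\]
Formula \eqref{grad}, and the same formula with $b$ replaced by $-b$, give
\begin{equation}\label{gg}
g(t)\le g(0)+\int_0^t\|\na^2\pi\|_\infty f\,d\tau .
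\end{equation}
By \eqref{Ypm} we have $Y^\pm(t)=Y^\mp(t)\circ\Phi_0^{\pm2t}$. Consequently
\[
\pa_t\na Y^\pm=(\na z^\pm\circ Y^\pm)\na Y^\pm=(P^\pm\circ\Phi_0^{\pm2t})\,\na\Phi_0^{\pm2t}.
\]
Only the initial magnetic field enters the last factor. With $c_0=e^{2T\|\na b_0\|_\infty}$ we obtain
\[
f(t)\le2+c_0\int_0^tg\,d\tau
\le2+c_0Tg(0)+c_0\int_0^t(T-\tau)\|\na^2\pi\|_\infty f\,d\tau .
\]
By Gronwall's inequality $f$ is bounded on $[0,T)$. Integrating \eqref{gg} then shows that $g\in L^1(0,T)$. Since $\det\na Y^\mp=1$, we have $\|\na z^\pm\|_\infty\le gf^{d-1}$. So \eqref{blow} fails, and Theorem \ref{main} is proved. \finis

{\bf The proof of Corollary \ref{cor}.} We use $\|\Delta_n\na b\|_\infty\le C\|\Delta_nj\|_\infty$ for $n\ge0$, and we bound the low frequencies by $\|h\|_2\le E$. This gives the standard inequalities
\begin{equation}\label{logs}
\begin{aligned}
\|\na b\|_\gamma&\le C(E+\|j\|_\gamma),\\
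\|\na b\|_\infty&\le C\big(1+E+\|j\|_{\dot F^0_{\infty,\infty}}\log(e+\|j\|_\gamma)\big).
\end{aligned}
\end{equation}
If (c) fails, there are $k>0$ and $\theta\in(0,1)$ such that $m(t)\le k|\log(T-t)|$ and $N(t)\le k(T-t)^{-\theta}$ near $T$. Then \eqref{H} holds whenever $\ell k<1-\theta$, which contradicts Theorem \ref{main}. By \eqref{logs}, the failure of (a) or of (b) implies the failure of (c). \finis

\section{Appendix}

Here we prove the local estimate used in Steps 3 and 4. The functions $N$ and $\al$ are those of Step 1, and $Y,F,A,M$ are those of Lemma \ref{lag}. Nothing is assumed about $B$ or the field lines. Outside the ball under consideration, the velocity enters only through its energy.

\begin{Proposition}\label{local}
Let $\kappa=2+d/2$ and $c=5+\kappa(d-1)$. Fix $a_0\in\R^d$, $0<\rho\le1$ and $t_0<t_1\le T$, and write $D_r=D(a_0,r)$. Suppose that a continuous function $\Lambda\ge1$ satisfies
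\[
\|F(t)\|_{\al(t),D_\rho}+\|\na b(t)\|_{\al(t)}\le\Lambda(t),\qquad t_0\le t<t_1 .
\]
Set
\[
K=1+E+\|(\omega+j)(t_0)\|_{\gamma/2,D_\rho},\qquad I=\int_{t_0}^{t_1}\Lambda^cN\,dt .
\]
Then, for $t_0\le t<t_1$,
\begin{align}
\|A(t)\|_{\al(t),D_{\rho/2}}&\le C\rho^{-\kappa}Ke^{CI}\,\Lambda(t)^cN(t),\label{localA}\\
\|F(t)-\Id\|_{\al(t),D_{\rho/2}}&\le C\rho^{-\kappa}K\,(e^{CI}-1).\label{localF}
\end{align}
\end{Proposition}

\noindent{\it Proof.} Define
\[
n(t)=\sup_{0<\delta<\rho}\delta^\kappa\|A(t)\|_{\al(t),D_{\rho-\delta}},\qquad
y(t)=K+\int_{t_0}^t\Lambda^4n\,d\tau .
\]
Both functions are locally bounded on $[t_0,t_1)$, because the solution is regular.

The map $Y(t)$ is $\Lambda(t)$-Lipschitz on $D_\rho$, so $\|M\|_{\al,D_\rho}\le3\Lambda^2$ by \eqref{comp}. Since $\det F=1$, the entries of $F^{-1}$ are polynomials of degree $d-1$ in those of $F$. Therefore
\[
\|F^{-1}\|_{\al,D_\rho}\le\mu:=C\Lambda^{d-1},\qquad \mu\ge\Lambda .
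\]

We first estimate the vorticity. Take the norm $\|\cdot\|_{\al(t),D_{\rho-\delta/2}}$ in \eqref{cauchy}. As $\al(t)\le\al(\tau)$ for $\tau\le t$, the integrand has norm at most $C\Lambda(\tau)^4\delta^{-\kappa}n(\tau)$. We multiply by $F^{-T}$ on the left and by $F^{-1}$ on the right, and subtract $j\circ Y=M-M^T$. This gives
\begin{equation}\label{vort}
\|\omega\circ Y(t)\|_{\al(t),D_{\rho-\delta/2}}\le C\mu(t)^2\delta^{-\kappa}y(t).
\end{equation}

Next we recover the full gradient. Fix $t$ and $a\in D_{\rho-\delta}$, and let $r=\delta/(2\mu)$. Consider a segment of length less than $r$ that starts at $Y(a)$. Its preimage under $Y$ has speed at most $\mu$ as long as it stays in $D_\rho$, so it cannot leave $D(a,\delta/2)$. Hence $Y^{-1}$ maps the ball $D(Y(a),r)$ into $D_{\rho-\delta/2}$, and it is $\mu$-Lipschitz on that ball. By \eqref{comp} and \eqref{vort},
\[
[\omega]_{\al,D(Y(a),r)}\le C\mu^3\delta^{-\kappa}y .
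\]
We now apply Lemma \ref{sch} to $u(t)$. We have $1/\al=2N/\gamma$ and $\|u\|_2\le E\le y$. Also $\kappa\ge3$ and $\kappa\ge1+\al+d/2$. Thus
\begin{equation}\label{Q}
r^{-\al}|\na u(Y(a))|+[\na u]_{\al,D(Y(a),r/2)}\le Q:=CN\mu^\kappa\delta^{-\kappa}y .
\end{equation}
In particular $|A|\le r^\al Q\le Q$ on $D_{\rho-\delta}$.

Let $a,a'\in D_{\rho-\delta}$. If $|a-a'|<r/(2\Lambda)$, then $Y(a')\in D(Y(a),r/2)$, and \eqref{Q} gives
\[
|A(a)-A(a')|\le\Lambda^\al Q\,|a-a'|^\al .
\]
Otherwise
\[
|A(a)-A(a')|\le2r^\al Q\le2(2\Lambda)^\al Q\,|a-a'|^\al .
\]
Therefore $\|A\|_{\al,D_{\rho-\delta}}\le C\Lambda Q$. Multiplying by $\delta^\kappa$ and taking the supremum over $\delta$, we arrive at
\begin{equation}\label{ny}
n\le C\Lambda^{1+\kappa(d-1)}Ny,\qquad y'=\Lambda^4n\le C\Lambda^cNy .
\end{equation}
Gronwall's inequality gives $y\le Ke^{CI}$. Now \eqref{localA} follows from the first inequality in \eqref{ny}, by taking $\delta=\rho/2$ in the definition of $n$.

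Finally, $F(t)-\Id=\int_{t_0}^t(A-M)F\,d\tau$. Using the monotonicity of $\al$ again, we find
\[
\|F(t)-\Id\|_{\al(t),D_{\rho/2}}
\le\int_{t_0}^t\big((2/\rho)^\kappa n+3\Lambda^2\big)\Lambda\,d\tau
\le(2/\rho)^\kappa\,(y(t)-K)+3I .
\]
This implies \eqref{localF}. \finis

\end{document}
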